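\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of the structure theorems for the $J$-invariant of hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{lemme}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newcommand{\Ch}{\operatorname{Ch}_K}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cdim}{\operatorname{cdim}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}_2}
\begin{document}

\begin{abstract}
We give a short proof of R.\,Fino's theorems on the maximal unitary grassmannian of a hermitian form over a quadratic extension: the description of its rational cycles by the $J$-invariant, the formula for its canonical $2$-dimension, and its complete motivic decomposition. The proof holds in every characteristic and treats forms of even and odd dimension at once.
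\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/F$ be a separable quadratic extension of fields of any characteristic, $h$ a non-degenerate $K/F$-hermitian form and $X$ its maximal unitary grassmannian. Following the work of A.\,Vishik on quadratic forms \cite{Vi}, R.\,Fino showed in \cite{Fi} that the geometry of $X$ is governed by a set $J(h)$ of odd integers. Namely, over a splitting field, the Chow ring of $X$ modulo norms from $K$ has a basis of square-free monomials in certain classes $e_k$, and the subring of rational elements is generated by those $e_k$ which are rational. Their indices form $J(h)$. This set determines the canonical $2$-dimension of $X$ and the complete decomposition of its motive modulo norms. These statements are \cite[Theorems 4.9, 5.7, 8.2 and 9.4]{Fi}. We prove all four of them in full generality (Theorems \ref{basis}, \ref{rational}, \ref{cd} and \ref{motive}), without using any result of \cite{Fi}.

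Chow rings modulo norms of unitary grassmannians had been studied before by N.\,A.\,Karpenko \cite{UG}, and by N.\,A.\,Karpenko and M.\,Zhykhovich \cite{KZ}. The proofs in \cite{Fi} rest on the motivic theory of relative cellular spaces \cite{rcs}, on rationality results for orthogonal grassmannians (with a different argument for each parity of $\dim h$), on the relations $e_k^2=0$, and on a version of Rost's lemma obtained from cycle modules. N.\,Geldhauser and M.\,Zhykhovich \cite{GZ} have since extended the motivic decomposition to groups of outer type, along the lines of V.\,Petrov, N.\,Semenov and K.\,Zainoulline \cite{PSZ}. Fino's computations are among the ingredients of their work.

None of these tools is needed here. We use only basic intersection theory, Witt's theorem, the lifting of idempotents, and the general description of canonical $2$-dimension by $0$-cycles. The saving comes from three observations. First, a single transversal intersection shows that the intersection pairing on the monomials is triangular, and this can replace the multiplication table. Second, the cycle $e_k\times 1+1\times e_k$ is given by an explicit formula over $F$, valid because a quadric has even degree. Third, the products of these cycles act as formal partial derivatives, up to an automorphism of finite order. It follows that the rational correspondences form a matrix algebra over a local algebra, from which the motivic decomposition can be read off.

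Several ideas are borrowed. The classes $e_k$ and the use of the cycles $e_k\times 1+1\times e_k$ go back to the quadratic case, see \cite{Vi} and \cite[\S\S 86--87]{EKM}. Our two homotopies are explicit cases of the retractions of A.\,Bia{\l}ynicki-Birula \cite{BB}. Proposition \ref{span} is the usual fibration argument of \cite[Proposition 58.18]{EKM}, applied in \cite{Fi} to canonical dimension; here it also yields Rost nilpotence. The final steps of the proofs of Theorems \ref{rational} and \ref{cd} follow \cite[Theorems 87.7 and 90.3]{EKM} and \cite{Fi}, and projectors are lifted as in \cite[\S 2]{PSZ}. For groups of inner type, related descriptions of motives by algebras of operators can be found in \cite{NPSZ} and \cite{PS}.

We proceed in the following order. Section 2 collects generalities. Section 3 contains the two homotopies and the explicit cycles, and Section 4 deals with split forms. In Section 5 we determine the rational correspondences and the rational cycles. Sections 6 and 7 are devoted to the canonical dimension and to the motive.

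\section{$K$-Chow rings}

A variety is a separated scheme of finite type over a field. For a variety $Z$ over $F$, or over an extension of $F$, we put $Z_K=Z\times_F\operatorname{Spec}K$ and
\[\Ch(Z):=\operatorname{Coker}\bigl(\CH(Z_K)\rightarrow \CH(Z)\bigr),\]
the map being the push-forward. This group is killed by $2$, so it is the group considered in \cite{Fi}.

We call a field extension $E/F$ \textit{inert} if $K\otimes_FE$ is a field, and a point \textit{inert} if its residue field is. Above a non-inert point of $Z$ lies a point of $Z_K$ with the same residue field. Hence the closure of a non-inert point has class zero in $\Ch(Z)$. In particular, $\Ch(Z_E)=0$ if $E$ is not inert. If $E$ is inert, everything we prove over $F$ applies over $E$.

By base change and the projection formula, the operations of \cite[Chapters 1 and 8]{Ful} pass to $\Ch$: proper push-forwards, flat pull-backs, pull-backs and products for smooth varieties, and the action of $\Ch(Z)$ on $\Ch(Y)$ for $Y$ closed in a smooth $Z$. The localization sequence remains exact, since cokernels are right exact. For proper $Z$ over $F$ there is a degree map $\deg:\Ch(Z)\rightarrow\FF$, which is zero on cycles of positive dimension.

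Motives are defined as in \cite[Chapter XII]{EKM}, with $\Ch$ in place of $\CH$. For $Z$ smooth, projective and integral, a correspondence $\alpha\in\Ch(Z^2)$ has \textit{degree} $i$ if its dimension is $\dim Z+i$. It is then a morphism $M^K(Z)\{i\}\rightarrow M^K(Z)$, and its action $\alpha_*(a)=p_{2*}(\alpha\cdot(a\times1))$ on $\Ch(Z)$ raises dimensions by $i$.

\begin{lemme}\label{homotopy}
Let $Z$ be a smooth $F$-variety, $C$ and $C'$ smooth closed subvarieties, and $O$ an open subvariety such that $C\cup O$ contains all the inert points of $Z$. Let $\Phi:\mathbb{A}^1\times O\rightarrow Z$ be a morphism such that $\Phi_1$ is the inclusion and $\Phi_0$ factors through $C'$. Then every $a\in\Ch(Z)$ with $a|_{C'}=0$ is a push-forward from $C$.
\end{lemme}

\begin{proof}
By homotopy invariance, $a|_O=\Phi_1^*(a)=\Phi_0^*(a)=0$. So $a$ is a sum of classes of closures of points of $Z\setminus O$. Each of these points lies in $C$ or is not inert.
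\end{proof}

\section{Isotropic subspaces}

Let $V$ be the $K$-vector space underlying $h$, the form being linear in the first variable. Write $\dim h=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put
\[d:=2r+2\varepsilon-1,\qquad \Sigma:=\{d-2j\mid 0\leq j<r\}.\]
Thus $\Sigma$ consists of the odd integers from $1+2\varepsilon$ to $d$. (In \cite{Fi}, $d$ is written $2n+1$.) For $I\subset\Sigma$, let $I^c$ be its complement in $\Sigma$ and $\|I\|$ the sum of its elements.

The points of $X$ in a commutative $F$-algebra $S$ are the totally isotropic direct summands of rank $r$ of the module $V_S=V\otimes_FS$ over $K_S=K\otimes_FS$. The variety $X_K$ is the grassmannian of $r$-planes in a $2r$-space if $\varepsilon=0$, and the variety of flags of type $(r,r+1)$ in a $(2r+1)$-space if $\varepsilon=1$. So $X$ is smooth, projective and geometrically integral, and
\begin{equation}\label{dim}
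\dim X=r(r+2\varepsilon)=\|\Sigma\|.
\end{equation}
The form $h$ is \textit{split} if $X(F)\neq\emptyset$.

Every totally isotropic subspace $P\subset V$ has a \textit{dual}, that is, a totally isotropic subspace $P'$ which $h$ pairs perfectly with $P$. If $h$ is split, then so is its restriction to $(P\oplus P')^\perp$ by Witt's theorem \cite[Chapter 7]{Sch}, and therefore $P$ lies in a totally isotropic subspace of dimension $r$. We write $X_P\subset X$ for the closed subscheme of subspaces containing $P$. It is the maximal unitary grassmannian of $(P\oplus P')^\perp\simeq P^\perp/P$.

\subsection{A homotopy on the grassmannian}

\begin{lemme}\label{contract}
Let $v,v'\in V$ be isotropic vectors with $h(v',v)=1$. Every element of $\Ch(X)$ which restricts to zero on $X_{Kv'}$ is a push-forward from $X_{Kv}$.
\end{lemme}

\begin{proof}
We apply Lemma \ref{homotopy}. Let $O\subset X$ be the open subvariety of those $U$ on which the linear form $h(-,v)$ is surjective. At an inert point $U$ outside $O$, this is a linear form over a field, so it is zero. Then $U$ and $v$ span a totally isotropic subspace, whence $v\in U$. Thus $X_{Kv}\cup O$ contains all the inert points.

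Write $V=Kv\oplus\tilde V\oplus Kv'$ with $\tilde V=\{v,v'\}^\perp$. For $t\in S$, define linear maps $\tau_t$ on $V_S$ and $\sigma_t$ on $v^\perp=K_Sv\oplus\tilde V_S$ by
\[\tau_t(av+w+bv')=t^2av+tw+bv',\qquad \sigma_t(av+w)=tav+w.\]
One has $\tau_t=t\sigma_t$ on $v^\perp$, and
\begin{gather*}
h(\tau_ty,\tau_tz)=t^2h(y,z),\qquad h(\sigma_ty,\tau_tz)=t\,h(y,z),\\
h(\sigma_ty,\sigma_tz)=h(y,z).
\end{gather*}
So for $U\in O(S)$ and $U'=U\cap v^\perp$, the module
\[\Phi_t(U):=\tau_t(U)+\sigma_t(U')\]
is totally isotropic.

Let us check that it is a direct summand of rank $r$. Choose $u=av+w+v'$ in $U$. Then $U=K_Su\oplus U'$, and $\Phi_t(U)$ is the image of
\[K_S\oplus U'\rightarrow V_S,\qquad (c,y)\mapsto c\,\tau_t(u)+\sigma_t(y).\]
Now $U'$ is a direct summand of $\{u,v\}^\perp$, which $\sigma_0$ maps isomorphically onto $\tilde V_S$. Modulo $v$, the above map is $(c,y)\mapsto c(tw+v')+\sigma_0(y)$, a split injection. So the map itself is a split injection.

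The construction commutes with base change and thus defines a morphism $\Phi:\mathbb{A}^1\times O\rightarrow X$. Finally, $\Phi_1(U)=U$ and $\Phi_0(U)$ contains $\tau_0(u)=v'$.
\end{proof}

\subsection{Cycles from the associated quadric}

Here we assume $r\geq1$, since otherwise $\Sigma$ is empty and there is nothing to define. All projective spaces are formed from $F$-vector spaces. Let $Q\subset\PP(V)$ be the quadric $h(v,v)=0$. It has dimension $d+2r-1$, and it is smooth because its polar form $\operatorname{Tr}_{K/F}\circ h$ is non-degenerate. As $Q$ has degree $2$, the hyperplane class $H\in\Ch(Q)$ satisfies
\begin{equation}\label{even}
\deg(H^i)=0\quad\text{for all } i\geq0.
\end{equation}

Let $\Gamma\subset Q\times X$ be the variety of pairs $(\ell,U)$ with $\ell\subset U$. It is a $\PP^{2r-1}$-bundle over $X$, so its class $\gamma\in\Ch(Q\times X)$ has codimension $d$. Let $\gamma_1,\gamma_2$ be the two pull-backs of $\gamma$ to $Q\times X^2$, and let $p:Q\times X^2\rightarrow X^2$ be the projection. For $k\in\Sigma$ we set
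\[x_k:=p_*\bigl(H^{k-2\varepsilon}\,\gamma_1\gamma_2\bigr)\in\Ch^k(X^2).\]
These cycles are defined over $F$, whether $h$ is split or not.

If $h$ is split, choose $W\in X(F)$, put $l=[\PP(W)]\in\Ch^d(Q)$ and set
\[e_k:=\gamma_*\bigl(H^{k-2\varepsilon}\,l\bigr)\in\Ch^k(X).\]
Since $H^{k-2\varepsilon}l$ is the class of any $(d-k)$-dimensional linear subspace of $\PP(W)$, these are the classes used in \cite[(4.3)]{Fi}. For $I\subset\Sigma$ we write $x_I=\prod_{k\in I}x_k$ and $e_I=\prod_{k\in I}e_k$, the empty product being $1$.

\begin{prop}\label{primitive}
If $h$ is split, then $x_k=e_k\times1+1\times e_k$ for all $k\in\Sigma$. In particular, $e_k$ is the restriction of $x_k$ to $X\times\{U\}$ for any $U\in X(F)$, and it does not depend on $W$.
\end{prop}

\begin{proof}
Write $V=W\oplus V_0\oplus W'$, where $W'$ is a dual of $W$ and $V_0=(W\oplus W')^\perp$. Being non-degenerate of dimension at most $1$, the space $V_0$ is anisotropic over every inert field. So every inert point of $Q$ lies in $\PP(W)$ or in $O=Q\setminus\PP(W\oplus V_0)$. The morphism
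\[\mathbb{A}^1\times O\rightarrow Q,\qquad (t,[w+v_0+w'])\mapsto[t^2w+tv_0+w']\]
is the inclusion for $t=1$ and takes values in $\PP(W')$ for $t=0$. Hence Lemma \ref{homotopy} applies to $Q\times X$, with $C=\PP(W)\times X$ and $C'=\PP(W')\times X$.

By the projective bundle theorem, some class $\delta=\sum_iH^i\times a_i$ of codimension $d$ has the same restriction to $C'$ as $\gamma$. Since $C$ is integral of codimension $d$, the lemma gives
\[\gamma=\delta+c\,(l\times1)\quad\text{with } c\in\FF.\]
Restrict this equality to $Q\times\{W\}$, where $\gamma$ becomes $l$, multiply by $H^{2r-1}$ and take degrees. By \eqref{even}, one gets $c=1$. Using \eqref{even} again, we obtain
\begin{align*}
0=p_*\bigl(H^{k-2\varepsilon}\delta_1\delta_2\bigr)
&=p_*\bigl(H^{k-2\varepsilon}(\gamma_1+l)(\gamma_2+l)\bigr)\\
&=x_k+e_k\times1+1\times e_k.
\end{align*}
The fourth term has disappeared because $H^{k-2\varepsilon}l^2$ has codimension $\dim Q+k$ in $Q$.
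\end{proof}

\section{The split grassmannian}

Throughout this section, $h$ is split.

\begin{lemme}\label{cut}
Let $P$ be a totally isotropic subspace of dimension $j$, with a dual $P'$.
\begin{enumerate}
\item[(i)] If $k\in\Sigma$ and $k>d-2j$, then $e_k|_{X_P}=0$.
\item[(ii)] If $v\in(P\oplus P')^\perp$ is a nonzero isotropic vector, then
\[e_{d-2j}|_{X_P}=[X_{P\oplus Kv}].\]
\end{enumerate}
\end{lemme}

\begin{proof}
Let $B$ be an $F$-subspace of dimension $d-k+1$ of a totally isotropic $K$-subspace. Choosing $W\supset B$, we get $e_k=\gamma_*[\PP(B)]$. So $e_k|_{X_P}$ is the push-forward to $X_P$ of the restriction of $\gamma$ to $\PP(B)\times X_P$. A subspace $U\in X_P(S)$ lies in $P^\perp_S$. Therefore every $S$-point $(\ell,U)$ of the scheme
\[Z=\Gamma\cap(\PP(B)\times X_P)\]
satisfies $\ell\subset(B\cap P^\perp)_S$.

In case (i) we have $d-k+1\leq2j$, so we can take $B\subset P'$. Then $B\cap P^\perp=0$ and $Z$ is empty.

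In case (ii) take $B=P'\oplus Fv$. Then $B\cap P^\perp=Fv$, so $Z=\{Fv\}\times X_{P\oplus Kv}$ as a scheme. By \eqref{dim}, $X_{P\oplus Kv}$ has codimension $d-2j$ in $X_P$. As $\dim\PP(B)=2j$, the scheme $Z$ is smooth of the expected codimension $d$ in $\PP(B)\times X_P$. Hence $\gamma$ restricts to $[Z]$, whose push-forward is $[X_{P\oplus Kv}]$.
\end{proof}

\begin{thm}\label{basis}
If $h$ is split, the $2^r$ monomials $e_I$, $I\subset\Sigma$, form a basis of the $\FF$-vector space $\Ch(X)$. The pairing $(a,b)\mapsto\deg(ab)$ on this space is non-degenerate.
\end{thm}

\begin{proof}
We show, by descending induction on $j=\dim P$, that $\Ch(X_P)$ is spanned by the restrictions of the $e_I$ with $I\subset\Sigma\cap[1,d-2j]$. For $j=r$, the variety $X_P$ is a rational point. For $j<r$, choose isotropic vectors $v,v'\in(P\oplus P')^\perp$ with $h(v',v)=1$, and let $a\in\Ch(X_P)$. By the induction hypothesis for $P\oplus Kv'$, after subtracting monomials we may assume that $a$ vanishes on $X_{P\oplus Kv'}$. By Lemma \ref{contract}, applied to $X_P$, the class $a$ then comes from $X_{P\oplus Kv}$. By the induction hypothesis for $P\oplus Kv$, the projection formula and Lemma \ref{cut}(ii), it is a sum of classes
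\[e_I|_{X_P}\cdot[X_{P\oplus Kv}]=(e_Ie_{d-2j})|_{X_P},\qquad I\subset\Sigma\cap[1,d-2j-2].\]
This completes the induction. The case $P=0$ says that the $e_I$ span $\Ch(X)$.

By Lemma \ref{cut}(ii) and the projection formula, the product of the $j$ classes $e_d,e_{d-2},\dots,e_{d-2j+2}$ equals $[X_P]$ for some $P$ of dimension $j$. Together with Lemma \ref{cut}(i), this gives
\begin{equation}\label{triangular}
\deg(e_\Sigma)=1\qquad\text{and}\qquad e_k\cdot\prod_{m\in\Sigma,\ m\geq k}e_m=0\quad(k\in\Sigma).
\end{equation}
Order the subsets of $\Sigma$ totally, by declaring $I>I'$ when the largest element $k$ of their symmetric difference lies in $I$. In this case $e_Ie_{\Sigma\setminus I'}$ contains $e_k$ twice and each $e_m$ with $m>k$ once, so it vanishes by \eqref{triangular}. For $I=I'$, this product is $e_\Sigma$. The matrix $\bigl(\deg(e_Ie_{\Sigma\setminus I'})\bigr)_{I,I'}$ is therefore unitriangular. This proves both the linear independence and the non-degeneracy.
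\end{proof}

\section{Rational cycles and the invariant $J(h)$}

From now on, $h$ is arbitrary. Fix an inert field $E/F$ over which $h$ splits, for instance $F(X)$, and denote extension of scalars to $E$ by a bar. We set
\[A:=\Ch(\bar X),\qquad R:=\operatorname{Im}\bigl(\Ch(X)\rightarrow A\bigr).\]
The elements of the graded subring $R$ are called \textit{rational}, and the \textit{$J$-invariant} of $h$ is
\[J=J(h):=\{k\in\Sigma\mid e_k\in R\}.\]
The choice of $E$ is immaterial: $E$ and $F(X)$ embed in the inert field $E(X)$, and both embeddings induce isomorphisms preserving the basis of Theorem \ref{basis}.

\begin{prop}\label{span}
For every closed subvariety $Y\subset X$, one has
\[\Ch(X\times Y)=\sum_{I\subset\Sigma}x_I\cdot\bigl([X]\times\Ch(Y)\bigr).\]
\end{prop}

\begin{proof}
We induct on $\dim Y$. By the projection formula, push-forward along a closed embedding $Y'\subset Y$ maps the right-hand side for $Y'$ into the one for $Y$. So we may assume that $Y$ is integral. By localization, the kernel of the restriction
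\[\Ch(X\times Y)\rightarrow\Ch(X_{F(Y)})\]
is generated by classes coming from $X\times Y'$ with $\dim Y'<\dim Y$, and these are covered by the induction hypothesis. It remains to see that the images of the classes $x_I\cdot[X\times Y]$ span the target. If $F(Y)$ is not inert, the target is zero. Otherwise, note that the generic point of $Y$ defines a rational point of $X_{F(Y)}$. The images in question are then the $e_I$ by Proposition \ref{primitive}, and Theorem \ref{basis} applies.
\end{proof}

Let $\mathcal{E}$ be the ring $\Ch(X^2)$ under composition of correspondences, and let $\mathcal{D}$ be the image of the ring homomorphism
\[\rho:\mathcal{E}\rightarrow\End_{\FF}(A),\qquad\alpha\mapsto\bar\alpha_*.\]
Note that $R$ is stable under $\mathcal{D}$. For $M\subset\Sigma$, define a linear operator $\partial_M$ on $A$ by
\[\partial_M(e_I)=\begin{cases}e_{I\setminus M}&\text{if } M\subset I,\\ 0&\text{otherwise.}\end{cases}\]
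We let the elements of $A$ act on $A$ by multiplication.

\begin{lemme}\label{operators}
\begin{enumerate}
\item[(i)] The operator $T=\rho(x_\Sigma)$ is invertible in $\mathcal{D}$, and
\[\rho\bigl(x_I\cdot(1\times b)\bigr)=\bar b\,\partial_{I^c}\,T\qquad\text{for } I\subset\Sigma,\ b\in\Ch(X).\]
\item[(ii)] The ring $\mathcal{D}$ consists of all the operators $\sum_{M\subset\Sigma}a_M\partial_M$ with $a_M\in R$. Such an operator determines its coefficients $a_M$.
\end{enumerate}
\end{lemme}

\begin{proof}
By Proposition \ref{primitive}, one has $\bar x_I=\sum_{M\subset I}e_M\times e_{I\setminus M}$, and so
\[\rho(x_I)(a)=\sum_{M\subset I}\deg(ae_M)\,e_{I\setminus M}.\]
Applying $\partial_{I^c}$ to this formula for $\Sigma$ yields the formula for $I$, that is, $\rho(x_I)=\partial_{I^c}T$. The factor $\bar b$ comes from the projection formula. By Theorem \ref{basis}, $T$ is injective. As $A$ is finite, $T$ is an automorphism of finite order. Its inverse is thus one of its powers and lies in $\mathcal{D}$. This proves (i).

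By (i) and Proposition \ref{span} for $Y=X$, one has
\[\mathcal{D}=\mathcal{D}T^{-1}=\sum_MR\,\partial_M.\]
If $I$ is minimal for inclusion among the sets with $a_I\neq0$, then $\sum a_M\partial_M$ sends $e_I$ to $a_I$ and is nonzero. This proves (ii).
\end{proof}

\begin{thm}\label{rational}
The ring $R$ is generated by the classes $e_k$, $k\in J(h)$. More precisely, the monomials $e_L$, $L\subset J(h)$, form a basis of $R$.
\end{thm}

\begin{proof}
These monomials are rational and linearly independent. If they do not span $R$, there is a nonzero homogeneous $a\in R$ which is a sum of monomials $e_I$ with $I\not\subset J$. Among them choose one with $|I|$ maximal, and take $k\in I\setminus J$. If $e_{I'}$ occurs in $a$ and $I'\supset I\setminus\{k\}$, then the conditions $|I'|\leq|I|$ and $\|I'\|=\|I\|$ force $I'=I$. Hence $\partial_{I\setminus\{k\}}(a)=e_k$. This element is rational by Lemma \ref{operators}(ii), a contradiction.
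\end{proof}

\section{Canonical $2$-dimension}

The canonical $2$-dimension $\cdim(X)$ is the least transcendence degree of a $2$-generic splitting field of $X$. We use it in the following equivalent form, established by N.\,A.\,Karpenko and A.\,S.\,Merkurjev for all smooth complete integral varieties \cite[Corollary 4.12]{KM}: it is the least dimension of a closed subvariety $Y\subset X$ such that $Y_{F(X)}$ has a closed point of odd degree.

\begin{thm}\label{cd}
For every non-degenerate $K/F$-hermitian form $h$,
\[\cdim(X)=\dim X-\|J(h)\|.\]
\end{thm}

\begin{proof}
Take $E=F(X)$ and put $m=\dim X-\|J\|$. By Theorem \ref{rational}, $m$ is the least dimension of a nonzero homogeneous element of $R$.

In particular, there is an integral closed subvariety $Y\subset X$ of dimension $m$ with $[\bar Y]\neq0$ in $A$. By Theorem \ref{basis}, $\deg(a\cdot[\bar Y])=1$ for some homogeneous $a\in A$. This product is represented by a $0$-cycle on $\bar Y$, so $\bar Y$ has a closed point of odd degree. Hence $\cdim(X)\leq m$.

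Conversely, let $Y\subset X$ be a closed subvariety such that $\bar Y$ has a closed point of odd degree. The closure of this point in $X\times Y$ gives a class $\alpha\in\Ch(X^2)$ with $p_{1*}(\alpha)=1$, so that $\bar\alpha\neq0$. By Proposition \ref{span}, $\alpha=\sum_Ix_I\cdot(1\times b_I)$, where the $b_I$ are push-forwards from $Y$. Some $\bar b_I\in R$ must be nonzero, and therefore $\dim Y\geq m$.
\end{proof}

\section{Decomposition of the motive}

We grade $\mathcal{E}$ by the degree of correspondences, and $\mathcal{D}$ by the amount by which an operator raises dimensions. Then $\rho$ is graded and $\partial_M$ has degree $\|M\|$. We first prove Rost nilpotence for $X$.

\begin{lemme}\label{nil}
The ideal $\mathcal{N}=\operatorname{Ker}\rho$ is nilpotent.
\end{lemme}

\begin{proof}
Let $N$ be the kernel of $\Ch(X)\rightarrow A$. It lives in positive codimension, so $N^m=0$ for $m>\dim X$. View $\Ch(X)$ as a subring of $\mathcal{E}$ through the diagonal push-forward $\Delta_*$, and recall that $\Delta_*(b)\circ\alpha=\alpha\cdot(1\times b)$. By Proposition \ref{span}, any element of $\mathcal{E}$ has the form $\sum_I\Delta_*(b_I)\circ x_I$. If it lies in $\mathcal{N}$, then all the $b_I$ lie in $N$ by Lemma \ref{operators}. Thus $\mathcal{N}\subset N\mathcal{E}$. Since $\mathcal{N}^m$ is an ideal,
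\[\mathcal{N}^{m+1}\subset N\mathcal{E}\mathcal{N}^m=N\mathcal{N}^m.\]
By induction $\mathcal{N}^m\subset N^m\mathcal{E}$, which is zero for $m>\dim X$.
\end{proof}

Let $A'\subset A$ be the span of the $e_M$, $M\subset J^c$, and let $\Lambda\subset\End_{\FF}(A')$ be the span of the $\partial_M$, $M\subset J^c$. Then $\Lambda$ is a graded algebra whose component of degree $0$ is $\FF$. By Theorems \ref{basis} and \ref{rational}, multiplication identifies the vector space $R\otimes A'$ with $A$.

\begin{lemme}\label{matrix}
Under this identification, $\mathcal{D}=\End_{\FF}(R)\otimes\Lambda$.
\end{lemme}

\begin{proof}
For $a\in R$, $L\subset J$ and $M\subset J^c$, one has $a\,\partial_{L\cup M}=(a\,\partial_L)\otimes\partial_M$. So by Lemma \ref{operators}(ii), $\mathcal{D}$ is contained in $\End_{\FF}(R)\otimes\Lambda$ and has dimension $2^{|J|}\cdot2^r$. The latter algebra has dimension at most $2^{2|J|}\cdot2^{r-|J|}$, which is the same number.
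\end{proof}

\begin{thm}\label{motive}
For every non-degenerate $K/F$-hermitian form $h$, there is an indecomposable $\Ch$-motive $\mathcal{R}(h)$ such that
\[M^K(X)\simeq\bigoplus_{L\subset J(h)}\mathcal{R}(h)\{\|L\|\}.\]
Over any inert splitting field of $h$, it becomes a sum of Tate motives:
\[\overline{\mathcal{R}(h)}\simeq\bigoplus_{M\subset\Sigma\setminus J(h)}\FF\{\|M\|\}.\]
\end{thm}

\begin{proof}
For $L,L'\subset J$, let $\theta_{L,L'}\in\End_{\FF}(R)\otimes1$ be the matrix unit which sends $e_{L'}$ to $e_L$. It has degree $\|L'\|-\|L\|$ and lies in $\mathcal{D}$ by Lemma \ref{matrix}. The $\theta_{L,L}$ are orthogonal idempotents of degree $0$ with sum $1$. By Lemma \ref{nil}, they lift to orthogonal idempotents $\psi_L\in\mathcal{E}$ of degree $0$ with sum $1$. Thus $M^K(X)=\bigoplus_L(X,\psi_L)$. We set $\mathcal{R}(h):=(X,\psi_J)$.

Choose homogeneous lifts $f\in\psi_L\mathcal{E}\psi_J$ of $\theta_{L,J}$ and $g\in\psi_J\mathcal{E}\psi_L$ of $\theta_{J,L}$. The elements $fg-\psi_L$ and $gf-\psi_J$ lie in $\mathcal{N}$, so $fg$ and $gf$ are automorphisms of $(X,\psi_L)$ and $(X,\psi_J)$. Hence $f$ is an isomorphism
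\[\mathcal{R}(h)\{\|J\setminus L\|\}\simeq(X,\psi_L).\]
Replacing $L$ by $J\setminus L$ gives the first formula.

The ring $\End(\mathcal{R}(h))$ is the component of degree $0$ of $\psi_J\mathcal{E}\psi_J$. It maps, with nilpotent kernel, onto the component of degree $0$ of $\theta_{J,J}\mathcal{D}\theta_{J,J}\simeq\Lambda$, which is $\FF$. So this ring is local, and $\mathcal{R}(h)$ is indecomposable.

Finally, by Propositions \ref{primitive} and \ref{span} over $E$, the external product $A\otimes A\rightarrow\Ch(\bar X^2)$ is surjective. Its composite with the action $\Ch(\bar X^2)\rightarrow\End_{\FF}(A)$ is bijective by Theorem \ref{basis}. Therefore a correspondence on $\bar X$ is determined by its action on $A$. If $(e_I^\vee)$ denotes the basis dual to $(e_I)$ for the intersection pairing, it follows that
\[\bar\psi_J=\sum_{I\supset J}e_I^\vee\times e_I.\]
The terms of this sum are orthogonal projectors. The class $e_I$ has dimension $\|I^c\|$, and the classes $e_I$ and $e_I^\vee$ are mutually inverse isomorphisms between $\FF\{\|I^c\|\}$ and $(\bar X,e_I^\vee\times e_I)$. Putting $M=I^c$ gives the second formula.
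\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.\,Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, \textit{Ann. of Math.} 98 (1973), 480--497.

\bibitem{EKM} R.\,Elman, N.\,Karpenko and A.\,Merkurjev, \textit{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.

\bibitem{Fi} R.\,Fino, $J$-invariant of hermitian forms over quadratic extensions, \textit{Pacific J. Math.} 300 (2019), no.\,2; arXiv:1602.04079. Numbering as in the version of 7 August 2018.

\bibitem{Ful} W.\,Fulton, \textit{Intersection theory}, second edition, Springer, 1998.

\bibitem{GZ} N.\,Geldhauser and M.\,Zhykhovich, $J$-invariant of linear algebraic groups of outer type, arXiv:2205.02884.

\bibitem{rcs} N.\,A.\,Karpenko, Cohomology of relative cellular spaces and of isotropic flag varieties, \textit{Algebra i Analiz} 12 (2000), 3--69.

\bibitem{UG} N.\,A.\,Karpenko, Unitary grassmannians, \textit{J. Pure Appl. Algebra} 216 (2012), 2586--2600.

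\bibitem{KM} N.\,A.\,Karpenko and A.\,S.\,Merkurjev, Canonical $p$-dimension of algebraic groups, \textit{Adv. Math.} 205 (2006), 410--433.

\bibitem{KZ} N.\,A.\,Karpenko and M.\,Zhykhovich, Isotropy of unitary involutions, \textit{Acta Math.} 211 (2013), 227--253.

\bibitem{NPSZ} A.\,Neshitov, V.\,Petrov, N.\,Semenov and K.\,Zainoulline, Motivic decompositions of twisted flag varieties and representations of Hecke-type algebras, arXiv:1505.07083.

\bibitem{PS} V.\,Petrov and N.\,Semenov, Hopf-theoretic approach to motives of twisted flag varieties, arXiv:1908.08770.

\bibitem{PSZ} V.\,Petrov, N.\,Semenov and K.\,Zainoulline, $J$-invariant of linear algebraic groups, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 1023--1053.

\bibitem{Sch} W.\,Scharlau, \textit{Quadratic and hermitian forms}, Springer, 1985.

\bibitem{Vi} A.\,Vishik, On the Chow groups of quadratic grassmannians, \textit{Doc. Math.} 10 (2005), 111--130.

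\end{thebibliography}
\end{document}
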